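\documentclass[reqno,11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\dbar}{\overline\partial}
\newcommand{\ddb}{i\partial\overline\partial}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Complex Laplacians with polynomial weights]{Essential spectra of complex Laplacians with polynomial weights, and compactness of the $\dbar$-Neumann operator}
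\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize compactness of the weighted $\dbar$-Neumann operator on $\C^n$ for every plurisubharmonic polynomial weight, in all dimensions and all positive form degrees. The operator is compact on $(0,q)$ forms if and only if no sequence of $q$-dimensional analytic discs of fixed size escapes to infinity with bounded Levi mass. Compactness implies membership in a Schatten class, and the same discs determine the critical exponent of coercivity, which is rational.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\varphi$ be a plurisubharmonic polynomial on $\C^n$. The spaces $L^2_{0,q}(\C^n,e^{-\varphi})$ and the maximal closed extension of $\dbar$ form a Hilbert complex. Its \emph{Laplacian} $\square_q=\dbar^*\dbar+\dbar\dbar^*$ is the self-adjoint operator with quadratic form
\[
\cE(u)=\|\dbar u\|^2+\|\dbar^*u\|^2 .
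\]
For $1\le q\le n$ it is injective, and its inverse $N_q$ is the \emph{$\dbar$-Neumann operator}. Thus $N_q$ is compact precisely when the essential spectrum $\sigma_e(\square_q)$ is empty.

This article decides when that happens. A \emph{$q$-disc} with center $x$ and radius $r$ is a set
\[
Z=\{x+U(w,f(w)) : w\in\C^q,\ |w|<r\},
\]
where $U$ is unitary and $f$ is holomorphic with $f(0)=0$ and $|f|\le r$. With $\omega=\ddb|z|^2$, put
\begin{equation}\label{eq:m}
m_q(x)=\inf_Z\Big(r^{-2}+r^{-2q}\int_Z\ddb\varphi\wedge\omega^{q-1}\Big),
\end{equation}
where $Z$ runs over the $q$-discs with center $x$ and radius $r\le1$. The main result is as follows.

\begin{thm}\label{main}
Let $\varphi$ be a plurisubharmonic polynomial on $\C^n$, and let $1\le q\le n$. Then
\[
\gamma_q=\liminf_{|x|\to\infty}\frac{\log m_q(x)}{\log|x|}
\]
is a nonnegative rational number, and the following are equivalent:
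\begin{enumerate}
\item $N_q$ is compact, that is, $\sigma_e(\square_q)=\emptyset$.
\item $m_q(x)\to\infty$ as $|x|\to\infty$.
\item $\gamma_q>0$.
\item $N_q$ belongs to a Schatten class of finite order.
\end{enumerate}
Moreover, for $\gamma>0$, the estimate
\begin{equation}\label{eq:coercive}
\cE(u)+\|u\|^2\ge c\int|z|^\gamma|u|^2e^{-\varphi}
\end{equation}
holds on the form domain for some $c>0$ if $\gamma<\gamma_q$, and it fails if $\gamma>\gamma_q$.
\end{thm}

Condition (ii) says that there is no sequence of $q$-discs of fixed radius and bounded Levi mass tending to infinity. It suffices to consider algebraic discs of bounded degree, so compactness can be decided from the coefficients of $\varphi$; see Corollary~\ref{decide}. We do not decide whether \eqref{eq:coercive} holds at $\gamma=\gamma_q$, and we do not compute $\sigma_e(\square_q)$ when it is nonempty.

The two directions require different arguments. If the weights needed for \eqref{eq:coercive} do not exist, then there is a conformal martingale along which $\varphi$ is almost harmonic. A rigidity theorem for such martingales (Section~\ref{sec:mart}) and an extremal choice of scale (Section~\ref{sec:lower}) turn it into an algebraic disc. Conversely, we thicken such a disc to a chart in which the K\"ahler metric $\omega+\ddb\varphi$ has bounded geometry, and construct test forms there (Section~\ref{sec:upper}).

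The problem goes back to Haslinger and Helffer \cite{HH}. They showed that $N_1$ is compact if the lowest eigenvalue of the Levi matrix tends to infinity; on $(0,q)$ forms the sum of the $q$ lowest eigenvalues takes its place \cite{Has}. They also proved noncompactness for decoupled weights. Berger \cite{Ber} extended the latter result to all $q\le n-1$ by computing essential spectra of tensor products of Hilbert complexes, and necessary conditions involving the trace of the Levi matrix appear in \cite{BH}. For $n=1$ and doubling $\Delta\varphi$, a characterization is due to Marzo and Ortega-Cerd\`a \cite{MO}. In $\C^2$, Dall'Ara \cite{DA} settled a class of weights that are sums of squares of monomials. To our knowledge, no characterization for general polynomial weights was available when $q<n$.

For magnetic Schr\"odinger operators with polynomial fields, the corresponding question was answered by Helffer and Mohamed \cite{HM}; see also the uncertainty principle of Fefferman and Phong \cite{Fef}. Those results do not cover $\square_q$ for $q<n$, because the Levi eigenvalues need not be comparable.

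On bounded domains, the closest results are Catlin's characterization of subellipticity by finite type \cite{Cat83,Cat87} and the characterization of compactness on convex domains by Fu and Straube \cite{FS}. For general smooth pseudoconvex domains, analytic discs do not decide compactness in either direction, by examples of Matheos \cite{Mat} and of Wang, Yuan and Zhang \cite{WYZ}. Both halves of our proof use that $\varphi$ is a polynomial.

Several ideas come from earlier work. Bounded weights with large Hessian are Catlin's \cite{Cat87}, and the stochastic description of plurisubharmonic envelopes goes back to Gaveau \cite{Gav}. Lemmas~\ref{cross} and~\ref{leaves} follow the circle of ideas of Diederich--Forn\ae ss \cite{DF} and Bedford--Forn\ae ss \cite{BF}. Lemma~\ref{twist} is a variant of Burns's theorem on Monge--Amp\`ere foliations with parabolic leaves \cite{Bur}. The test forms are modelled on those in \cite{Cat83,FS}.

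\section{The weighted complex Laplacian}\label{sec:basic}

This section collects the $L^2$ estimates we need and introduces an algebraic substitute for $m_q$. Fix $1\le q\le n$ and a bound $d\ge2$ for the degree of $\varphi$. We write $\mathcal L\psi$ for the Levi matrix of $\psi$, and $s_q(\mathcal L\psi)$ for the sum of its $q$ lowest eigenvalues. This sum is the least trace of $\mathcal L\psi$ on a complex $q$-plane.

Smooth compactly supported forms are a core for $\cE$. For such $u$ and smooth $a>0$, the twisted Kohn--Morrey--H\"ormander formula \cite[Proposition~2.4]{Str} gives
\begin{multline}\label{eq:KMH}
\|\sqrt a\,\dbar u\|^2+\|\sqrt a\,\dbar^*u\|^2+2\int|\partial a\,\lrcorner\,u|\,|\dbar^*u|\,e^{-\varphi}\\
\ge\sum_{J,j}\big\|\sqrt a\,\partial_{\bar z_j}u_J\big\|^2
+\sum_{K,j,k}\int(a\varphi_{j\bar k}-a_{j\bar k})\,u_{jK}\overline{u_{kK}}\,e^{-\varphi},
\end{multline}
with sums over increasing multi-indices $J,K$.

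If $\square_qu=0$, then \eqref{eq:KMH} with $a=1$ shows that the coefficients of $u$ are entire. Together with $\dbar^*u=0$, this gives
\[
\sum_{K,j,k}\partial_{z_j}\big(z_k\overline{u_{kK}}\,u_{jK}\,e^{-\varphi}\big)=q|u|^2e^{-\varphi}.
\]
Integrating against a cutoff $\chi(z/R)$ and letting $R\to\infty$ yields $u=0$. So $\square_q$ is injective, as claimed.

\begin{defn}
A \emph{barrier of strength $\Lambda$ at $x$} is a smooth function $\psi\colon B(x,2)\to[0,1]$ with $s_q(\mathcal L(\varphi+\psi))\ge\Lambda$.
\end{defn}

\begin{lem}\label{barrier}
If there is a barrier of strength $\Lambda$ at $x$, then $2e\,\cE(u)\ge\Lambda\|u\|^2$ for smooth $u$ with compact support in $B(x,2)$, and $m_q(x)\ge c_n\Lambda$.
\end{lem}

\begin{proof}
Use \eqref{eq:KMH} with $a=2e-e^\psi\ge e^\psi$. Then $a\mathcal L\varphi-\mathcal La\ge e^\psi(\mathcal L(\varphi+\psi)+\partial\psi\otimes\overline{\partial\psi})$. The mixed term is at most $e^\psi(|\partial\psi\lrcorner u|^2+|\dbar^*u|^2)$, which proves the first claim.

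On a $q$-disc we have $\ddb(\varphi+\psi)\wedge\omega^{q-1}\ge c\Lambda\omega^q$. Integrate this against a cutoff $\chi(w/r)$ supported in $|w|<r/2$, where $df$ is bounded. After two integrations by parts, the term containing $\psi$ is $O(r^{2q-2})$. This proves the second claim.
\end{proof}

\begin{lem}\label{pairing}
Let $G=(\square_q+1)^{-1}$. For $(0,q)$ forms $\alpha\in\dom\dbar$ and $\beta\in\dom\dbar^*$,
\[
|\langle\alpha,\beta\rangle|\le(\|\alpha\|+\|\dbar\alpha\|)\langle G\beta,\beta\rangle^{1/2}+\|\dbar^*\beta\|\langle G\alpha,\alpha\rangle^{1/2}.
\]
\end{lem}

\begin{proof}
The operator $\dbar\dbar^*G$ is bounded and self-adjoint, so
\[
\langle\alpha,\beta\rangle=\langle\alpha,G\beta\rangle+\langle\dbar\alpha,\dbar G\beta\rangle+\langle\dbar^*G\alpha,\dbar^*\beta\rangle.
\]
Now use $\|Gu\|^2+\cE(Gu)=\langle Gu,u\rangle$.
\end{proof}

For a base point $x$, let $v(z)=((z-x)^\alpha)_{1\le|\alpha|\le d}\in E=\C^m$. The mixed Taylor coefficients of $\varphi$ at $x$ define a Hermitian form $Q$ on $E$, in general indefinite, such that $\varphi-Q(v,v)$ is pluriharmonic. For a holomorphic map $\Psi$ from a ball or polydisc centered at $0$ to $\C^n$, put
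\[
H_\Psi(w,w')=Q\big(v(\Psi(w))-v(\Psi(0)),\,v(\Psi(w'))-v(\Psi(0))\big),\qquad
\osc_\varphi\Psi=\sup|H_\Psi|.
\]
This kernel is determined by $\ddb(\varphi\circ\Psi)$, so it does not depend on $x$. The function $\varphi\circ\Psi-H_\Psi(w,w)$ is pluriharmonic. Hence $\osc_\varphi\Psi$ bounds all derivatives of $\mathcal L(\varphi\circ\Psi)$ on compact subsets. By the Schwarz lemma, shrinking the domain by a factor $t$ reduces the oscillation by at least the factor $t^2$.

A holomorphic function has \emph{degree at most $D$} if its graph lies in the zero set of a nonzero polynomial of degree at most $D$. Put $D=d^n$.

\begin{defn}
A $q$-disc is \emph{flat} if its parametrization satisfies $\osc_\varphi\le1$ and the components of $f$ have degree at most $D$. Let $\mu_q(x)$ be the infimum of $r^{-2}$ over the flat $q$-discs with center $x$ and radius $r\le1$.
\end{defn}

Passing to the concentric disc of half the radius gives $m_q\le C\mu_q$. Affine discs show that $1\le\mu_q(x)\le C(1+|x|)^d$. The function $\mu_q$ is semialgebraic by Lemma~\ref{family}. Therefore there are $c>0$ and a rational number $\gamma_*\in[0,d]$ such that
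\begin{equation}\label{eq:gamma}
\inf_{|x|=R}\mu_q(x)\sim cR^{\gamma_*}\qquad(R\to\infty).
\end{equation}
We will see that $\gamma_*=\gamma_q$.

\section{Conformal martingales on algebraic varieties}\label{sec:mart}

In this section, $W\subseteq E$ is any algebraic set and $Q$ is any Hermitian form that is \emph{plurisubharmonic on $W$}. By this we mean that $y\mapsto Q(y,y)$ is subharmonic along every holomorphic disc in $W$.

A set $S$ is \emph{isotropic} if $Q$ vanishes identically on the complex span of $S-S$. This property passes to Zariski closures. By polarization, the image of a holomorphic map $\Gamma$ on a connected manifold is isotropic if and only if $Q(\Gamma,\Gamma)$ is pluriharmonic.

For $y\in W$, let $I(y)$ be the span of all $L-y$, where $L\subseteq W$ is an irreducible isotropic variety through $y$. Equivalently, $I(y)$ is spanned by the germs at $0$ of the sets $(W\cap A)-y$, where $A$ is an isotropic affine subspace through $y$. So $I$ is semialgebraic. Put
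\[
I_0(y)=\{a\in I(y):Q(a,I(y))=0\},\qquad\vartheta(y)=\big(I(y),\,y+I_0(y)\big).
\]
Write $y\preceq y'$ if $I(y')\subsetneq I(y)$ or $\vartheta(y')=\vartheta(y)$. This relation is transitive.

\begin{lem}\label{cross}
Let $u(s,t)$ be real analytic and plurisubharmonic near $0\in\C^2$. If $u(\cdot,0)$ is harmonic, and $u(s,\cdot)$ is harmonic for real $s$, then $u$ is pluriharmonic.
\end{lem}

\begin{proof}
For real $s$ we have $u=\re h(s,t)$ with $h$ real analytic in $s$ and holomorphic in $t$. Extend $h$ holomorphically. Subtracting $\re h$, and then a harmonic function of $s$, we may assume that $u=0$ on $\{\im s=0\}\cup\{t=0\}$.

Suppose $u\not\equiv0$. With $x=\im s$, write $u=x^kg(\re s,t)+O(x^{k+1})$, where $k\ge1$, and fix $\re s$ so that $g\not\equiv0$ as a function of $t$. Note that $g=0$ at $t=0$. The leading term of $\det\mathcal Lu$ as $x\downarrow0$ gives
\[
(k-1)\,g\,g_{t\bar t}\ge k|g_t|^2 .
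\]
If $k=1$, this forces $g\equiv0$. If $k\ge2$, then $u_{s\bar s}\ge0$ gives $g\ge0$, and the inequality says that $-g^{-1/(k-1)}$ is subharmonic. This function is at most $-c|t|^{-1/(k-1)}$. That is impossible, because its circular means are convex in $\log|t|$.
\end{proof}

\begin{lem}\label{special}
Every irreducible isotropic variety $L\subseteq W$ has a proper algebraic subset $L'$ such that
\[
I(y)\subseteq I(y')\quad\text{and}\quad L-y\subseteq I_0(y)\qquad(y\in L\setminus L',\ y'\in L).
\]
\end{lem}

\begin{proof}
Assume $k=\dim L\ge1$, the other case being trivial. Let $S$ be the space of vectors in $\bigcap_{y'\in L}I(y')$ that are $Q$-orthogonal to $L-L$. It suffices to show that the semialgebraic set $\{y\in L:I(y)\not\subseteq S\}$ is not Zariski dense in $L$.

Suppose it is dense. Then it contains a maximally totally real Nash submanifold $\Sigma$ of $L_{\rm reg}$. For $s\in\Sigma$, choose semialgebraically an isotropic affine subspace $A(s)\ni s$ and an arc in $W\cap A(s)$ that tends to $s$ and avoids $s+S$. By Puiseux's theorem with parameters \cite{Paw}, we may shrink $\Sigma$ and parametrize these arcs by a real analytic map $\Gamma(s,t)$ with $\Gamma(s,0)=s$.

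Choose holomorphic coordinates on $L$ in which $\Sigma$ is open in $\R^k$, and extend $\Gamma$ holomorphically in $(s,t)$. The extension takes values in $W$. The function $u=Q(\Gamma,\Gamma)$ is plurisubharmonic, pluriharmonic on $\{t=0\}$, and harmonic in $t$ for real $s$. Apply Lemma~\ref{cross} over the complexified real lines in $\C^k$. These lines cover a neighborhood, so $u_{t\bar t}=0$. By positivity, $u_t$ is holomorphic. Hence the Levi form of $u$ in $s$ is independent of $t$, and $u$ is pluriharmonic.

The Zariski closure $L^+$ of the image of $\Gamma$ is therefore an irreducible isotropic variety containing $L$. Thus $L^+-L^+\subseteq S$, contrary to the choice of the arcs.
\end{proof}

We write $J$ for multiplication by $i$ on real tangent vectors, and $T^c\Sigma=T\Sigma\cap JT\Sigma$. If $\Sigma$ is real analytic and $T^c\Sigma$ has constant rank, then $\Sigma$ is locally a generic submanifold of a complex manifold, its \emph{intrinsic complexification}. Real analytic CR functions extend holomorphically to that manifold \cite[Chapter~1]{BER}.

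\begin{lem}\label{leaves}
Let $\Sigma\subseteq W$ be a connected real analytic submanifold. Suppose that $T\Sigma$ is bracket generated by a real analytic subbundle $\mathcal N\subseteq T^c\Sigma$ on which $Q(\xi,\xi)=0$. Then the Zariski closure of $\Sigma$ is irreducible and isotropic.
\end{lem}

\begin{proof}
Irreducibility follows from analyticity. Work near a point where $T^c\Sigma$ has constant rank. Let $M\subseteq W$ be the intrinsic complexification, and put $u=Q(y,y)|_M$ and $\Theta=\ddb u\ge0$. We must show that $\Theta=0$.

Let $X,X'$ be vector fields on $M$ which, along $\Sigma$, are tangent to $\Sigma$ and lie in $\ker\Theta$. The nonnegative functions $\Theta(X,JX)$ and $\Theta(X',JX')$ vanish on $\Sigma$. Thus $\Theta(X,X')=O(\dist(\cdot,\Sigma)^2)$ by the Cauchy--Schwarz inequality. On $\Sigma$, the identity $d\Theta(X,X',V)=0$ now reduces to $\Theta([X,X'],V)=0$ for every vector field $V$. It follows that $T\Sigma\subseteq\ker\Theta$, and hence $\Theta=0$ at the points of $\Sigma$. If $\Sigma$ is open in $M$, we are done.

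Otherwise, the coefficients of $\partial u$ are CR on $\Sigma$ and extend to those of a holomorphic one-form. This form is closed, because its differential pulls back to zero on the generic submanifold $\Sigma$. After subtracting a pluriharmonic function, we may thus assume that $u$ and $du$ vanish on $\Sigma$.

Suppose $u\not\equiv0$. Take coordinates $(x,r)$, where $r=(r_1,\dots,r_c)$ are defining functions of $\Sigma$, and expand
\[
u=p(x,r)+\tilde p(x,r)+O(|r|^{k+2}).
\]
Here $p\ne0$ and $\tilde p$ are homogeneous in $r$, of degrees $k\ge2$ and $k+1$. The forms $\partial r_j$ are independent, so $p$ is convex in $r$ and $k$ is even. Near a generic $x$, make a linear change of $r$, depending on $x$, so that $p$ involves only $r_1,\dots,r_l$ and the polynomials $p_{r_1},\dots,p_{r_l}$ are linearly independent. Here $l\ge1$.

On vectors annihilated by $\partial r_1,\dots,\partial r_l$, we have
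\[
\mathcal Lu=\sum_{j\le l}p_{r_j}\,\mathcal Lr_j+\sum_{i,j>l}\tilde p_{r_ir_j}\,\partial r_i\otimes\overline{\partial r_j}+O(|r|^k).
\]
The leading part is semipositive and homogeneous of odd degree $k-1$ in $r$, so it vanishes. Consider
\[
\mathcal D=\{X\in T\Sigma:d^cr_1(X)=\dots=d^cr_l(X)=0\}.
\]
For $X\in T\Sigma$, the numbers $\partial r_i(X)$ are purely imaginary. So the second sum is real on pairs $X,X'\in\mathcal D$. Taking imaginary parts gives $\sum_jp_{r_j}\,dd^cr_j(X,X')=0$, and hence $dd^cr_j(X,X')=0$ for $j\le l$. Thus $\mathcal D$ is a proper involutive subbundle of $T\Sigma$ containing $\mathcal N$, a contradiction.
\end{proof}

A \emph{conformal martingale} in $E$ is a continuous martingale $Y$ with $\langle Y^j,Y^k\rangle=0$ for all $j,k$. We use two standard facts \cite[Chapters V and VI]{RY}.
\begin{itemize}
\item \emph{Polarity.} If $F$ is holomorphic and $F(Y_s)\ne0$, then almost surely $F(Y_t)\ne0$ as long as $Y$ stays in the domain of $F$. By conditioning, $F$ may depend on the past up to time $s$.
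\item \emph{Tangency.} Write $d\langle Y,\overline Y\rangle=a_t\,dt$. For almost every $t$ with $Y_t$ in a given real submanifold $Z$, the range of $a_t$ lies in $T^cZ$. This is the occupation formula applied to defining functions of $Z$.
\end{itemize}

\begin{thm}\label{rigid}
Let $Y$ be a bounded conformal martingale in $W$ with $\tr a_t\le1$ and $\tr(Qa_t)=0$. Then, almost surely, $Y_s\preceq Y_t$ for all $s\le t$. In particular, $[0,\infty)$ is a finite union of intervals on each of which $\vartheta(Y_t)$ is constant.
\end{thm}

\begin{proof}
\emph{Step 1: endpoints.} We claim that, almost surely, whenever $\vartheta(Y)$ is constant on an open interval $(s,t)$, the path is $\preceq$-increasing on $[s,t]$.

To an isotropic affine subspace $A$ attach a finite list of irreducible varieties. Start with the components of $W\cap A$, and for each member $L$ add the components of the set $L'$ of Lemma~\ref{special}. By polarity, for every rational $s'$, the path never enters a member of the list of $Y_{s'}+I_0(Y_{s'})$ after time $s'$, unless it lies in that member at time $s'$.

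In our situation this subspace is the same for all $s'\in(s,t)$, and it contains the path on $[s,t]$. Given $t'\in(s,t]$, take a minimal member $L$ containing $Y_{t'}$. Then $Y_{t'}\notin L'$, and $L$ contains the path on $[s,t']$. Lemma~\ref{special} proves the claim.

\emph{Step 2: strata.} Choose closed semialgebraic sets $\emptyset=S_{-1}\subseteq S_0\subseteq\dots\subseteq S_{2m}=W$ such that each $S_k\setminus S_{k-1}$ is empty or a Nash manifold of dimension $k$. We can arrange the following on each component $Z$ of these manifolds. The dimensions of $I$ and $I_0$ are constant, the map $\vartheta$ is real analytic of constant rank, and the bundles
\[
T^cZ,\qquad\mathcal N=\{\xi\in T^cZ:Q(\xi,\xi)=0\},\qquad\ker d\vartheta\cap J\ker d\vartheta
\]
have constant rank. Note that $Q\ge0$ on $T^cZ$, so $\mathcal N$ is a complex subbundle. When $Y_t\in Z$, the range of $a_t$ lies in $\mathcal N$ for almost all such $t$.

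On a dense open subset of $Z$, the brackets of $\mathcal N$ define a foliation. By Lemmas~\ref{leaves} and~\ref{special}, $\vartheta$ is constant on a dense subset of each leaf. By continuity, $\mathcal N\subseteq\ker d\vartheta$ on all of $Z$.

Let $U$ be a small neighborhood of a point of $Z\subseteq S_k$, with $U\cap S_k=U\cap Z$. The fibers of $\vartheta$ in $Z\cap U$ are the fibers $\Sigma_b$ of a real analytic submersion $b$. Their intrinsic complexifications are of the form $M_b=\{F_b=0\}$, with holomorphic submersions $F_b$ depending real analytically on $b$. For $y\in\Sigma_b$ we have $M_b\subseteq y+I_0(y)$.

We claim that $TZ\cap TM_b=T\Sigma_b$ along $\Sigma_b$. Indeed, suppose $X_1+JX_2\in TZ$ with $X_1,X_2\in T\Sigma_b$. Then $X_2\in T^cZ$ and $Q(X_2,X_2)=0$, so $JX_2\in\mathcal N\subseteq T\Sigma_b$. After shrinking $U$, the claim gives
\begin{equation}\label{eq:transverse}
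|b(y)-b_0|\le C|F_{b_0}(y)|\qquad(y\in Z\cap U),
\end{equation}
uniformly in $b_0\in b(Z\cap U)$.

\emph{Step 3: visits to a stratum.} Let $(P_k)$ be the assertion that, almost surely, $Y_s\preceq Y_t$ whenever $s<t$ and $Y$ avoids $S_k$ on $(s,t)$. It is vacuous for $k=2m$, and the theorem is $(P_{-1})$. Assume $(P_k)$. Start at a stopping time with $Y\in Z\cap U$, and stop when $Y$ leaves $U$. We show that $b$ takes its initial value $b_0$ at all visits to $Z$.

Let $\beta_t$ be the value of $b$ at the last visit to $Z$ up to time $t$. Consider a completed excursion from $Z$. By $(P_k)$ and the constancy of $\dim I$ on $Z$, its two endpoints have the same $\vartheta$, hence the same value $\beta$ of $b$. By polarity, applied to $F_\beta$ at rational times, the whole excursion lies in $M_\beta$.

Let $\tau$ be the infimum of the times with $Y_t\notin M_{\beta_t}$, or the exit time if there are none. By what we have just shown, there is no visit to $Z$ after $\tau$. Before $\tau$, the range of $a_t$ is tangent to $M_{\beta_t}$. This holds on the excursions because $Y$ lies in a fixed $M_\beta$ there, and on $Z$ because $\mathcal N\subseteq T\Sigma_b$. Using \eqref{eq:transverse}, we find
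\[
d\langle F_{b_0}(Y),\overline{F_{b_0}(Y)}\rangle_t\le C|\beta_t-b_0|^2\,dt\le C'\sup_{s\le t}|F_{b_0}(Y_s)|^2\,dt
\]
before $\tau$. The inequalities of Doob and Gronwall give $F_{b_0}(Y)=0$ up to time $\tau$. By \eqref{eq:transverse}, $\beta_t=b_0$.

\emph{Step 4: induction.} Cover $S_k\setminus S_{k-1}$ by countably many sets $U$, and apply Step~3 at the first visit after each rational time. Together with $(P_k)$, this shows that the path is $\preceq$-increasing on every time interval spent in one such $U$. By compactness and transitivity, it is increasing on every compact interval on which it avoids $S_{k-1}$.

If it avoids $S_{k-1}$ on $(s,t)$, then $\dim I(Y)$ is nonincreasing there. So $\vartheta(Y)$ is constant on an open interval at either end, and Step~1 gives $(P_{k-1})$.
\end{proof}

\section{Lower bounds in the absence of flat discs}\label{sec:lower}

We now use Theorem~\ref{rigid} to construct barriers.

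\begin{prop}\label{lower}
Let $0<\gamma<\gamma_*$. Then there is a barrier of strength $|x|^\gamma$ at every $x$ with $|x|$ large.
\end{prop}

A \emph{walk} is a conformal martingale $X$ in $\C^n$ with deterministic starting point, defined up to a stopping time $\tau$, such that $d\langle X,\overline X\rangle=\Pi_t\,dt$ with orthogonal projections $\Pi_t$ of rank $q$. All our walks are bounded. The \emph{cost} of a walk is
\[
\cost(X)=\EE\varphi(X_\tau)-\varphi(X_0)=\EE\int_0^\tau\tr(\Pi_t\,\mathcal L\varphi(X_t))\,dt\ge0 .
\]
Stopping earlier can only reduce the cost. Conditioning the future on the past up to a stopping time almost surely gives another walk.

\begin{lem}\label{walk}
Let $\Lambda>0$. If there is no barrier of strength $\Lambda/2$ at $x$, then there is a walk in $B(x,3)$ with $q\Lambda\,\EE\tau-\cost(X)>1$.
\end{lem}

\begin{proof}
Put $g_0=\Lambda|z|^2-\varphi$. Let $g_{i+1}(y)$ be the supremum of the means of $g_i$ over the boundaries of complex $q$-dimensional balls centered at $y$ and relatively compact in $B(x,3)$. Radius zero is allowed. These functions are bounded and lower semicontinuous. They increase to a function $g$ that is superharmonic on every affine complex $q$-plane.

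Suppose $g-g_0\le1$ everywhere. Then $\psi=1-g+g_0$ takes values in $[0,1]$, and $\varphi+\psi-\Lambda|z|^2$ is subharmonic on every $q$-plane. A sufficiently fine mollification of $\psi$ is a barrier of strength $\Lambda/2$, contrary to assumption.

So $g_i(y)-g_0(y)>1$ for some $i$ and $y$. Run Brownian motion in $i$ successive, nearly optimal balls. By lower semicontinuity, their directions and radii can be chosen measurably. The resulting walk satisfies $\EE g_0(X_\tau)-g_0(y)>1$, which is the assertion.
\end{proof}

For the rest of this section, $R=|x|$ is large and $\Lambda=2R^\gamma\le R^d$. We use $v$ and $Q$ with base point $x$, so that $\|Q\|\le CR^d$ for the standard norm $|\cdot|$ on $E$. Let $\pi\colon E\to\C^n$ be the projection onto the linear monomials.

A \emph{configuration} consists of a walk in $B(x,3)$, a number $0<r\le\Lambda^{-1/2}$, and a Hermitian norm $\nu$ on $E$, such that
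\begin{gather*}
\tau\le r^2,\qquad\EE\tau\ge r^2/4,\qquad\nu(v(X_t)-v(X_0))\le1\quad(t\le\tau),\\
c_0^2\big(|\cdot|^2+r^{-2}|\pi\,\cdot|^2\big)\le\nu^2\le R^{2d+4}|\cdot|^2 .
\end{gather*}
The constant $c_0=c_0(n,d)$ is fixed in the next proof.

\begin{lem}\label{block}
Let $R^{-2d-2}\le T\le\Lambda^{-1}$. Consider a walk in $B(x,3)$ with $\EE\tau\ge T$ and $\cost(X)\le\Gamma\,\EE\tau/T$. Let $\nu_0\le R^{d+2}|\cdot|$ be a Hermitian seminorm with $\nu_0(v(X_t)-v(X_0))\le1$ for $t\le\tau$. Then there is a configuration with $r^2=T/8$, cost at most $\Gamma$, and $\nu\ge c_0\nu_0$.
\end{lem}

\begin{proof}
Divide time into blocks of length $r^2$. Call a block that the walk has entered \emph{good} if, conditionally on the past at its beginning, the walk completes it with probability at least $1/2$. The walk dies only once, so the expected number of bad blocks is at most $2$. The expected number of all blocks is at least $\EE\tau/r^2\ge8$. Hence the expected number of good blocks is at least $\frac34\EE\tau/r^2$. Since costs add, some good block has conditional cost at most $\Gamma$.

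Take the conditional walk on this block, and stop it also when $|X_t-X_0|=2\sqrt q\,r$. The additional stop occurs with probability at most $1/4$, so the new walk has $\EE\tau\ge r^2/4$. Now put $\nu^2=c_0^2(\nu_0^2+|\cdot|^2+r^{-2}|\pi\,\cdot|^2)$, with $c_0$ small in terms of $n$ and $d$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lower}]
Suppose that the assertion fails along a sequence $x_j\to\infty$. We mostly suppress the index $j$, and we pass to subsequences freely. Fix $0<\varepsilon<\min\{1,(\gamma_*-\gamma)/2\}$.

\emph{Step 1: an extremal configuration.} Apply Lemmas~\ref{walk} and~\ref{block} with $T=1/(q\Lambda)$, $\Gamma=1$ and $\nu_0=0$. This gives a configuration with $r^2\Lambda=1/(8q)$ and cost at most $1$. Let $\det\nu$ be the determinant of the Hermitian form $\nu^2$, so that $c_0^{2m}\le\det\nu\le R^{2m(d+2)}$. Fix $A>2m(d+2)/\varepsilon$, and choose a configuration for which
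\[
\mathcal J=\det\nu\cdot\Big(\frac{r^2\Lambda}{1+\cost(X)}\Big)^A
\]
is at least half of its supremum. Comparing with the first configuration and using $r^2\Lambda\le1$, we get for large $R$
\begin{equation}\label{eq:selected}
r^2\ge R^{-\varepsilon}\Lambda^{-1},\qquad1+\cost(X)\le R^\varepsilon .
\end{equation}

\emph{Step 2: passage to the limit.} Use $\nu$-orthonormal coordinates on $E$. The varieties $W_j=v(\C^n)-v(X_0)$ converge to an algebraic set $W$ by Lemma~\ref{chow}. The linear maps $p_j=\pi/r$ are bounded and converge to a map $p$.

The process $Y=v(X)-v(X_0)$ is a conformal martingale in the closed unit ball. Reparametrize it by $t/r^2+\tr\langle Y,\overline Y\rangle_t$, and keep it constant after it stops. Let $\ell_s$ be the value of the original clock $t/r^2$ at the new time $s$. Both $\ell$ and the bracket of $Y$ are now $1$-Lipschitz. The total duration has expectation at most $2$, and $\ell\le1$. Therefore $\EE\ell_{16}\ge\frac14-\frac18$.

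The laws of $(Y,\langle Y,\overline Y\rangle,\ell)$ are tight, and the martingale identities pass to the limit \cite[Chapters VI and IX]{JS}. We obtain a bounded conformal martingale $Y$ in $W$, and a clock $\ell$ that is nonconstant with positive probability, such that
\begin{equation}\label{eq:rank}
\tr d\langle pY,\overline{pY}\rangle=q\,d\ell,\qquad d\langle pY,\overline{pY}\rangle\le\mathrm{Id}\,d\ell .
\end{equation}

\emph{Step 3: the form $Q$ is small on the extremal ellipsoid.} Let $\kappa$ be the norm of $Q$ with respect to $\nu$. We claim that
\begin{equation}\label{eq:kappa}
\kappa=O(1+\cost(X)).
\end{equation}
Otherwise, along a subsequence, $\kappa/(1+\cost(X))\to\infty$ and $Q/\kappa\to Q_\infty\ne0$. By Lemma~\ref{chow}, $Q_\infty$ is plurisubharmonic on $W$. The limiting martingale satisfies $\tr(Q_\infty a_t)=0$, so Theorem~\ref{rigid} applies to it. Hence there are times $s<s'$ such that, with positive probability,
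\[
\ell_{s'}>\ell_s\qquad\text{and}\qquad Y_t-Y_s\in I_0(Y_s)\quad(s\le t\le s').
\]

For $y\in W$, choose measurably a vector $e(y)$ of norm at most one with $Q_\infty(I_0(y),e(y))=0$ and $Q_\infty(\cdot,e(y))\ne0$. If $I_0(y)\not\subseteq\ker Q_\infty$, take a suitable vector of $I_0(y)$; otherwise any vector outside $\ker Q_\infty$ will do. By the theorems of Lusin and Tietze, we may replace $e$ by a continuous map from $E$ to the closed unit ball, losing only part of the probability. Thus there is $\delta>0$ such that, for every $\eta>0$, the open event
\[
\ell_{s'}-\ell_s>\delta,\qquad\|Q_\infty(\cdot,e(Y_s))\|>\delta,\qquad
\sup_{s\le t\le s'}|Q_\infty(Y_t-Y_s,e(Y_s))|<\eta
\]
has probability greater than $\delta$.

Fix $\eta$ and return to the $j$th walk, with $j$ large. Put $\lambda=Q(\cdot,e(Y_s))/\kappa$. On the event that $\lambda$ has $\nu$-dual norm greater than $\delta/2$, run the walk from the new time $s$ until $|\lambda(Y_t-Y_s)|=2\eta$ or until it stops. In the original time, this piece has expected duration at least $\delta^2r^2$, and it never lasts longer than $r^2$. So its conditional expected duration is at least $T=\delta^2r^2/2$ with probability at least $\delta^2/2$. One of these conditional walks has cost at most $2\delta^{-2}\cost(X)$.

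For this walk, put $\nu_0^2=(\nu^2+\eta^{-2}|\lambda|^2)/8$. Its increments have $\nu_0$-norm at most one. Since $\kappa\ge1$ and $\nu\ge c_0|\cdot|$, we have $|\lambda|\le CR^d|\cdot|$. Hence $\nu_0\le R^{d+2}|\cdot|$ for large $j$. Moreover,
\[
\det\nu_0\ge8^{-m}\frac{\delta^2}{4\eta^2}\det\nu .
\]
Lemma~\ref{block} now produces a configuration whose value of $\mathcal J$ is at least $c\eta^{-2}$ times the old one, where $c$ is independent of $\eta$ and $j$. For small $\eta$ this contradicts the choice in Step~1. This proves \eqref{eq:kappa}.

\emph{Step 4: a flat disc.} By \eqref{eq:rank}, the covariance of $pY$ has rank at least $q$ on a set of positive measure. Stratify $W$ by complex manifolds. By tangency, $p$ has rank at least $q$ somewhere on a stratum. Hence it has generic rank at least $q$ on some component of $W$.

Near a generic point of this component, take as coordinates $q$ components of $p$ and $n-q$ further linear functions. By Lemma~\ref{chow}, $W_j$ contains graphs converging to $W$ there. Hold the last $n-q$ coordinates fixed and project to $\C^n$. After a rotation and a fixed shrinking, we obtain a $q$-disc of radius $cr$ with $\osc_\varphi\le C\kappa$, whose center $x'$ satisfies $|x'-x|\le C$. It is open in a $q$-dimensional variety defined by $n-q$ polynomials of degree at most $d$. So its components have degree at most $D$.

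Shrinking by a further factor $c(1+\kappa)^{-1/2}$ makes the disc flat. By \eqref{eq:selected} and \eqref{eq:kappa},
\[
\mu_q(x')\le C(1+\kappa)r^{-2}\le CR^{\gamma+2\varepsilon}.
\]
This contradicts \eqref{eq:gamma}.
\end{proof}

\section{Upper bounds from flat discs}\label{sec:upper}

Next we show that a flat disc produces test forms. Here the constants depend only on $n$ and $d$, and no power of $|x|$ is lost. We begin with a property of algebraic Monge--Amp\`ere foliations.

\begin{lem}\label{twist}
Let $Y$ be an algebraic holomorphic map from a neighborhood of $0\in\C^n$ to $E$, with $Y(0)=0$, and let $E_0$ be the span of its image. Let $Q$ be a Hermitian form. Suppose that $Y$ continues analytically along all paths outside some algebraic hypersurface, and that $u=Q(Y,Y)$ is plurisubharmonic on all these continuations. Then, on a dense open set, every $\xi\in\ker\mathcal Lu$ satisfies $Q(dY(\xi),E_0)=0$.
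\end{lem}

\begin{proof}
Work off the hypersurface, near a point where $\mathcal Lu$ has its maximal rank $k$. We may assume $0<k<n$. The kernel of $\Theta=\ddb u$ is tangent to a foliation by complex manifolds. Choose affine coordinates $(s,y)\in\C^{n-k}\times\C^k$ in which $\mathcal Lu$ is positive definite in $y$. Write the leaves as $y=y(s,t)$, with $y(0,t)=t$.

Along a leaf we have $Q(dY(w)\xi,\partial_{y_i}Y(w))=0$ for tangent vectors $\xi$. Polarizing along the leaf shows that $y(s,t)$ solves the nondegenerate system
\[
Q\big(Y(s,y)-Y(0,t),\,\partial_{y_i}Y(0,t)\big)=0\qquad(1\le i\le k).
\]
For fixed $t$, therefore, $y(s,t)$ is algebraic in $s$. So is the $k\times2k$ matrix $V(s)$ of its derivatives with respect to the real coordinates of $t$.

Let $h(s)$ be the Levi form in $y$ along this leaf, and put $B=V^*hV$. The form $\Theta$ is closed and annihilates the leaves, so $\Omega=\im B$ is independent of $s$. It is nondegenerate at $s=0$, and $i\Omega$ has signature $(k,k)$. The relations $B\ge0$ and $\im B=\Omega$ persist under continuation in $s$ outside a proper algebraic set.

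If $0\ne a\in\ker V(s)$, then $Ba=0$, and hence
\[
a^*(i\Omega)a=-\tfrac12a^*\overline Ba<0 .
\]
The inequality is strict because $Ba=\overline Ba=0$ would imply $\Omega a=0$. So all branches of the algebraic map $s\mapsto\ker V(s)$ take values in the set of negative $k$-planes of $i\Omega$. This set is a bounded domain in an affine chart of the Grassmannian, and the map is therefore constant.

At $s=0$ the kernel is spanned by the vectors $\partial/\partial\bar t_i$. Thus $y(s,t)$ is holomorphic in $t$, and $\ker\mathcal Lu$ is spanned by holomorphic vector fields $\xi$. The identity $Q(dY(w)\xi(w),\partial_iY(w))=0$ now polarizes to all pairs $(w,w')$. The vectors $\partial_iY(w')$ span $E_0$, which finishes the proof.
\end{proof}

Put $\Phi=\varphi+|z|^2$, and let $\Delta^n$ be the unit polydisc.

\begin{defn}
Let $q\le j\le n$ and $c>0$. A \emph{chart of level $j$ and quality $c$} is a holomorphic map $\Psi\colon\Delta^n\to\C^n$ with the following properties:
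\begin{enumerate}
\item $\Psi_i(w)=a_i+\sigma_iw_i$ for $i\le q$, with constants $a_i$ and $\sigma_i\ge c$.
\item $\Psi_i(w)=f_i(w_1,\dots,w_q)+\sigma_iw_i$ for $q<i\le j$, with $\sigma_i>0$ and $f_i$ of degree at most $D$.
\item $g_i(\Psi(w))=w_i$ for $i>j$, with polynomials $g_i$ of degree at most $d$.
\item $|\Psi(0)|\le1/c$ and $\osc_\Phi\Psi\le1/c$.
\item $\mathcal L(\Phi\circ\Psi)(0)\ge c$ on the span of the last $n-j$ coordinate directions.
\end{enumerate}
\end{defn}

Charts are injective and have bounded degree, so they form a semialgebraic family. Since $\mathcal L(\Phi\circ\Psi)\ge|d\Psi|^2$, property (iv) bounds $d\Psi$ on compact subsets.

\begin{prop}\label{thicken}
There is $c=c(n,d)>0$ with the following property. If $\varphi$ has a flat $q$-disc of radius one, with center $0$ and $U=\mathrm{Id}$, then there is a chart of level $q$ and quality $c$ for which $\mathcal L(\Phi\circ\Psi)(0)\ge c$ on all of $\C^n$.
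\end{prop}

\begin{proof}
At level $q$, the Levi form at $0$ is bounded, dominates $c^2(|dw_1|^2+\dots+|dw_q|^2)$, and is at least $c$ on the remaining directions. So the last assertion follows from the first after decreasing $c$.

Suppose that there is no uniform $c$. By curve selection there is a semialgebraic arc $\varphi_t$ of admissible weights for which the best quality at level $q$ tends to zero as $t\downarrow0$. Charts of level $n$ and fixed quality exist for every $t$: shrink the flat disc, and choose $\sigma_{q+1},\dots,\sigma_n$ very small.

Let $j>q$, and suppose that charts of level $j$ and fixed quality exist for all small $t$. We show that the same holds at level $j-1$ along a sequence $t\to0$. By semialgebraicity it then holds for all small $t$, and descending to level $q$ gives a contradiction.

Let $\sigma(c,t)$ be the supremum of $\sigma_j$ over the charts of level $j$ and quality $c$. By Lemma~\ref{exponents}, there is $c_1>0$ such that
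\begin{equation}\label{eq:stable}
\sigma(c,t)=O(\sigma(c_1,t))\quad\text{as }t\to0,\qquad\text{for each fixed }0<c\le c_1 .
\end{equation}
Choose charts $\Psi_t$ of quality $c_1$ with $\sigma_j\ge\sigma(c_1,t)/2$. Choose linear coordinates on $E$ in which the components of $Y_t=v\circ\Psi_t-v(\Psi_t(0))$ are orthonormal in $L^2(\frac34\Delta^n)$. In these coordinates, the Hermitian forms $Q_t$ associated with $\varphi_t+|z|^2$ are bounded, by (iv).

Along a sequence, $Q_t\to Q$ and $Y_t\to Y$ locally uniformly on $\frac34\Delta^n$. By Lemma~\ref{continue}, $Y$ and $u=Q(Y,Y)$ satisfy the hypotheses of Lemma~\ref{twist}. We distinguish two cases.

\emph{Case 1: at some point $w^0$, the form $\mathcal Lu$ is positive definite on the directions $w_j,\dots,w_n$.} The functions $Q_t(Y_t,\partial_iY_t(w^0))$, for $i\ge j$, are of the form $g_i\circ\Psi_t$ with polynomials $g_i$ of degree at most $d$. Together with $w_1,\dots,w_{j-1}$, they converge to a coordinate system near $w^0$. Invert this system on a small fixed polydisc and rescale. This gives charts of level $j-1$ and fixed quality, as required.

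\emph{Case 2: there is no such point.} We derive a contradiction. Near $0$, the form $\mathcal Lu$ is positive definite on the directions $w_{j+1},\dots,w_n$. So on each slice where $w_1,\dots,w_{j-1}$ are constant, it has a null direction with nonzero $w_j$-component. Introduce the coordinates
\[
\zeta=w_j,\qquad b=\big(w_1,\dots,w_{j-1},\,Q_t(Y_t,\partial_{j+1}Y_t(0)),\dots,Q_t(Y_t,\partial_nY_t(0))\big),
\]
and their limits, on a fixed neighborhood of $0$. By Lemma~\ref{twist}, the null direction is $\partial/\partial\zeta$, and
\begin{equation}\label{eq:leafconstant}
Q(Y(b,\zeta),e)=Q(Y(b,0),e)\qquad(e\in E_0).
\end{equation}

Apply Lemma~\ref{continue} to $Y_t(b,\zeta)$, and let $P(b,\zeta)$ be the resulting polynomial. Choose a small closed polydisc $\mathcal B$, with center $b^0$ near $0$, on which the leading coefficient of $P$ in $\zeta$ does not vanish. For all large $K$, the polynomial $P$ has no zeros on
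\[
\mathcal B_K=\mathcal B\times\{|\zeta-K|\le K/4\}.
\]
Continue $Y_t$ and $Y$ to $\mathcal B_K$ along a path in $\{b=b^0,\ P\ne0\}$. The convergence and the identity \eqref{eq:leafconstant} persist. The maps $\Psi_t$, being affine functions of $Y_t$, continue as well. After an affine identification of $\mathcal B_K$ with $\Delta^n$, they satisfy (i)--(iii) at level $j$, with $\sigma_j$ replaced by $K\sigma_j/4$.

By \eqref{eq:leafconstant}, the limiting kernel $H$ on $\mathcal B_K$ agrees with the one on $\mathcal B\times\{0\}$. So the bound on the oscillation and the lower bound in (v) do not depend on $K$, once $t$ is small. The limiting Levi form vanishes in the direction $\zeta$, and the Levi form of $\Phi\circ\Psi_t$ dominates $|d\Psi_t|^2$. Hence the image of the path under $\Psi_t$ has length tending to zero, and the new centers are also bounded independently of $K$.

Thus there is $0<c_2\le c_1$, independent of $K$, such that $\sigma(c_2,t)\ge K\sigma(c_1,t)/8$ for all sufficiently small $t$ in the sequence. This contradicts \eqref{eq:stable}.
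\end{proof}

\begin{prop}\label{upper}
If there is a flat $q$-disc with center $x$ and radius $r$, then there are $(0,q)$ forms $\alpha\in\dom\dbar$ and $\beta\in\dom\dbar^*$, supported in $B(x,Cr)$, with
\[
\|\alpha\|+\|\beta\|\le C,\qquad\|\dbar\alpha\|+\|\dbar^*\beta\|\le C/r,\qquad|\langle\alpha,\beta\rangle|\ge1/C .
\]
The constant $C$ depends only on $n$ and $d$.
\end{prop}

\begin{proof}
By an affine change of variables, assume $x=0$, $r=1$ and $U=\mathrm{Id}$. For $K\ge1$ the disc is also flat for $\varphi/K$. Apply Proposition~\ref{thicken} to this weight, and restrict the chart to a small ball, rescaled to the unit ball $\mathbb B$. We get an injective map $\Psi$, with $\Psi$ and $d\Psi$ bounded and with (i), such that
\[
\mathcal L\big((\varphi+K|z|^2)\circ\Psi\big)\ge c'K\quad\text{on }\mathbb B,
\]
where $c'$ does not depend on $K$.

Let $0\le\chi\le1$ be a radial cutoff function on $\mathbb B$, equal to one near $0$. Fix $K=K(n,d)$ so large that
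\[
\psi=\varphi+K|z|^2+n\,(\chi\log|w|^2)\circ\Psi^{-1}
\]
satisfies $\ddb\psi\ge\frac12\ddb(\varphi+K|z|^2)$ on $\C^n$. Since the oscillation is bounded, $\varphi\circ\Psi=2\re h+O(1)$ with $h$ holomorphic on $\mathbb B$. Write $J_\Psi=\det d\Psi$, and define $F_0$ by $F_0\circ\Psi=\chi e^h/J_\Psi$, extended by zero.

Apply H\"ormander's estimate in its invariant form \cite{Dem} to the $(n,1)$ form $\dbar F_0\wedge dz$ and the weight $\psi$. Its right-hand side can be computed in the coordinates $w$, where it is bounded. The solution vanishes at $\Psi(0)$ because of the pole of $\psi$. Subtracting it from $F_0$, we obtain an entire function $F$ with
\[
\int|F|^2e^{-\varphi-K|z|^2}\le C,\qquad\big((F\circ\Psi)J_\Psi e^{-h}\big)(0)=1 .
\]
Let $\alpha=\chi_1F\,d\bar z_1\wedge\dots\wedge d\bar z_q$, where $\chi_1$ is a fixed Euclidean cutoff function equal to one on $\Psi(\mathbb B)$. Then $\|\alpha\|+\|\dbar\alpha\|\le C$.

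Define $\beta$ by
\[
\langle u,\beta\rangle=\int_{\mathbb B}(\Psi^*u)_{1\dots q}\,J_\Psi e^{-h}\chi\,dV(w).
\]
The bound on $d\Psi$ and a change of variables give $\|\beta\|\le C$. Since $J_\Psi e^{-h}$ is holomorphic, an integration by parts gives $|\langle\dbar u,\beta\rangle|\le C\|u\|$. So $\|\dbar^*\beta\|\le C$. Finally, (i) and the mean value property yield $\langle\alpha,\beta\rangle=\sigma_1\cdots\sigma_q\int\chi\,dV\ge1/C$.
\end{proof}

\section{Applications to the $\dbar$-Neumann operator}

\begin{proof}[Proof of Theorem~\ref{main}]
We have $1\le m_q\le C\mu_q$. By Proposition~\ref{lower} and Lemma~\ref{barrier}, $m_q(x)\ge c|x|^\gamma$ for large $|x|$ whenever $0<\gamma<\gamma_*$. Hence $\gamma_q=\gamma_*$, which is rational. This also shows that (iii) implies (ii).

Let $0<\gamma<\gamma_q$. Choose a quadratic partition of unity $\sum\chi_i^2=1$ subordinate to balls of radius $2$, with bounded overlap and bounded gradients. Then $\sum\cE(\chi_iu)\le2\cE(u)+C\|u\|^2$. So \eqref{eq:coercive} follows from Proposition~\ref{lower} and Lemma~\ref{barrier}.

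To deduce (iv), let $u$ lie in the spectral subspace of $\square_q$ for $[0,\lambda]$, with $\lambda\ge1$. By \eqref{eq:coercive}, at least half of its mass lies in $B(0,R)$, where $R=C\lambda^{1/\gamma}$. Let $\chi$ be a cutoff function for this ball, supported in $B(0,2R)$. By \eqref{eq:KMH} with $a=1$, the coefficients of $\chi ue^{-\varphi/2}$ have total Dirichlet integral at most $C(\lambda+R^{2d})\|u\|^2$. The min-max principle for the Dirichlet Laplacian bounds the dimension of the spectral subspace by $CR^{2n}(\lambda+R^{2d})^n$. This is polynomial in $\lambda$. Thus (iii) implies (iv), and (iv) implies (i).

By \eqref{eq:gamma}, there are flat discs with centers $x_j\to\infty$ and radii $r_j\ge c|x_j|^{-\gamma_q/2}$. Let $\alpha_j,\beta_j$ be the forms of Proposition~\ref{upper}. If $\gamma_q=0$, then $m_q(x_j)$ is bounded, so (ii) fails. In this case $\alpha_j$ and $\beta_j$ tend weakly to zero, with $\dbar\alpha_j$ and $\dbar^*\beta_j$ bounded. Lemma~\ref{pairing} shows that $(\square_q+1)^{-1}$ is not compact, so (i) fails as well.

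Finally, suppose that \eqref{eq:coercive} holds for some $\gamma>0$. Then $(\square_q+1)^{-1}\le C(1+|z|)^{-\gamma}$. Lemma~\ref{pairing} gives $1\le Cr_j^{-1}|x_j|^{-\gamma/2}$, and hence $\gamma\le\gamma_q$.
\end{proof}

We conclude with some consequences.

\begin{cor}\label{decide}
For fixed $n$, $d$ and $q$, the plurisubharmonic polynomials of degree at most $d$ with compact $N_q$ form a semialgebraic set.
\end{cor}

\begin{proof}
Compactness is equivalent to $\mu_q(x)\to\infty$. By Lemma~\ref{family}, this is a first order condition on the coefficients of $\varphi$.
\end{proof}

\begin{cor}
Let $\varphi_1,\varphi_2$ be plurisubharmonic polynomials with $\ddb\varphi_1\le C(\ddb\varphi_2+\omega)$. If $N_q$ is compact for $\varphi_1$, then it is compact for $\varphi_2$. In particular, compactness for $t\varphi$ does not depend on $t>0$.
\end{cor}

\begin{proof}
In \eqref{eq:m} it suffices, up to a constant, to use discs of bounded slope, by halving the radius. For these, the additional term $\omega$ contributes a bounded amount.
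\end{proof}

\begin{cor}
Let $\varphi=|F|^2$ for a holomorphic polynomial map $F$. Then $N_q$ is noncompact if and only if there is a sequence of $q$-discs of fixed radius, tending to infinity, on which the oscillation of $F$ is bounded.
\end{cor}

\begin{proof}
The Levi mass of a disc is a constant multiple of the Dirichlet integral of $F$ on it. Apply Theorem~\ref{main} and the Cauchy estimates on concentric discs.
\end{proof}

\begin{example}
(a) Let $\varphi(z',z'')=\varphi_1(z')+\varphi_2(z'')$ with $z'\in\C^k$ and $0<k<n$. Translating a fixed disc in one factor to infinity in the other shows that $N_q$ is noncompact for $q\le\max\{k,n-k\}$. For decoupled polynomial weights, this recovers the results of \cite{HH,Ber}.

(b) Let $\varphi=|z_1|^6+|z_2|^6+|z_1z_2^2|^2$. The Levi matrix is singular along the $z_1$-axis. Consider a disc at distance $R$ from the origin on which $(z_1^3,z_2^3,z_1z_2^2)$ has bounded oscillation. If $|z_2|\ge|z_1|$ at its center, then both coordinates vary by $O(R^{-2})$. Otherwise, $z_1$ varies by $O(R^{-2})$ and $z_2^2$ by $O(R^{-1})$. So the radius is $O(R^{-1/2})$, and this order is attained on the $z_1$-axis. Thus $\gamma_1=1$, and $N_1$ is compact.
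\end{example}

\appendix
\section{Algebraic functions of bounded degree}

We use semialgebraic choice, curve selection and cylindrical decomposition as in \cite{BCR}. The following lemmas record the remaining standard facts in the form needed above.

\begin{lem}\label{family}
The holomorphic functions of degree at most $D$ on balls or polydiscs in $\C^k$ form a semialgebraic family. Composition, inversion and differentiation preserve boundedness of the degree.
\end{lem}

\begin{proof}
Over a dense open set, the graph of such a function is a union of cells of a cylindrical decomposition adapted to its equation. These cells have bounded number and complexity. So all the graphs belong to a single semialgebraic family, within which holomorphy is a first order condition. The second statement follows by elimination.
\end{proof}

\begin{lem}\label{exponents}
Let $\sigma(c,t)>0$ be semialgebraic, defined for small $c>0$ and $0<t<t_0(c)$, and nonincreasing in $c$. Then there is $c_1>0$ such that $\sigma(c,t)=O(\sigma(c_1,t))$ as $t\to0$, for every $0<c\le c_1$.
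\end{lem}

\begin{proof}
For each $c$, we have $\sigma(c,t)\sim a(c)t^{\alpha(c)}$ with $a(c)>0$. The function $\sigma(c,\cdot)$ satisfies a polynomial equation of degree bounded independently of $c$. By the Newton polygon, $\alpha$ takes only finitely many values. Being monotone, it is constant for small $c$.
\end{proof}

\begin{lem}\label{continue}
Let $f_j\to f$ locally uniformly on a ball, where the $f_j$ are holomorphic maps of bounded degree. Then $f$ is algebraic. After passing to a subsequence, there is a polynomial $P\ne0$ with the following property. Along every path in $\{P\ne0\}$ starting in the ball, $f$ and, for large $j$, the $f_j$ continue analytically, and the continuations converge uniformly near the path.
\end{lem}

\begin{proof}
It suffices to treat one component. Normalize the minimal polynomials $P_j(w,y)$ of the $f_j$ so that they converge to $P_\infty\ne0$. Then $P_\infty(w,f)=0$. Likewise, normalize the products of their leading coefficients and discriminants in $y$ so that they converge to a polynomial $P'\ne0$. Let $P$ be the product of $P'$ with the leading coefficient and the discriminant of the squarefree part of $P_\infty$.

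Near a compact subset of $\{P\ne0\}$, the roots of $P_j$ are locally holomorphic for large $j$. Those that stay bounded cluster around the distinct roots of $P_\infty$. By continuity along the path, the continuation of $f_j$ remains in the cluster of the continuation of $f$.
\end{proof}

\begin{lem}\label{chow}
Let $W_j\subseteq E$ be algebraic sets of pure dimension $n$ and bounded degree that contain $0$. A subsequence converges locally in the Hausdorff sense to an algebraic set $W$ of pure dimension $n$. Near each point of a dense open subset, $W$ is a limit of holomorphic graphs contained in $W_j$. If Hermitian forms $Q_j$ are plurisubharmonic on $W_j$ and converge to $Q$, then $Q$ is plurisubharmonic on $W$.
\end{lem}

\begin{proof}
The first assertion is the compactness of algebraic cycles of bounded degree \cite{Chi}. Near a generic point of $W$, a generic linear projection makes $W_j$ a branched cover whose branch locus lies in a hypersurface of bounded degree. Away from the limit of these hypersurfaces, the sheets are graphs.

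It follows that $Q(y,y)$ is plurisubharmonic on a dense open subset of $W$. By continuity, its pullback to a resolution of $W$ is plurisubharmonic. Every germ of a disc in $W$ lifts to the resolution after a ramified cover, which proves the last assertion.
\end{proof}

\begin{thebibliography}{WYZ26}
\bibitem[Mat97]{Mat} P. Matheos, \emph{A Hartogs domain with no analytic discs in the boundary for which the $\dbar$-Neumann problem is not compact}, Ph.D. thesis, UCLA, 1997.
\end{thebibliography}

\end{document}
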